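\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\def\zi{\mathbb{Z}}
\def\qi{\mathbf{i}}
\def\qj{\mathbf{j}}
\def\qk{\mathbf{k}}
\def\cN{\mathcal{N}}

\title{$\cN=1$ string islands from asymmetric Gepner models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct four-dimensional type II vacua with $\cN=1$ supersymmetry whose only massless fields are the supergravity
multiplet and the dilaton chiral multiplet. The main example is a non-Abelian orbifold of an asymmetric Gepner model,
in which every other string state has $\alpha' M^2\geqslant 1/9$ at tree level. A smaller orbifold gives $\cN=2$
supergravity coupled to the dilaton vector multiplet alone.
\end{abstract}

\section{Introduction}

A supersymmetric perturbative string vacuum always contains a massless graviton and a massless dilaton, with their
superpartners. Vacua with nothing else at the massless level are known as string islands~\cite{DH}. With sixteen
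supercharges they are by now well studied, in six dimensions~\cite{BPT,AAFNZ} as well as in four~\cite{AAFMNZ,PT}. With
eight supercharges, a four-dimensional example was built from free fermions by Dolivet, Julia and Kounnas~\cite{DJK}.

With four supercharges we know of no example. The smallest $\cN=1$ spectrum we are aware of in a worldsheet construction
belongs to an unoriented free-fermion model with two chiral multiplets~\cite{ABMP}. Among oriented $\cN=1$ models, the scan
of~\cite{ABMP} reaches five chiral multiplets, accompanied by fourteen vector multiplets. Ramond-Ramond fluxes in
Landau-Ginzburg orientifolds can remove all moduli~\cite{flux}, but then the string coupling is frozen and there is no exact
worldsheet description.

Isra\"el and Thi\'ery~\cite{IT} obtained small spectra from interacting conformal field theories. They built 62 asymmetric
Gepner models for $K3\times T^2$, with $\cN=2$ supersymmetry carried by the left-movers, and found that 33 of them have no
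hypermultiplets. The three vector multiplets $S$, $T$ and $U$ survive in all cases. These models were later related to $K3$
automorphisms~\cite{HIS} and extended to other amounts of supersymmetry~\cite{Israel,BFP}. Other vacua without
hypermultiplets appear in~\cite{BHTV}.

Here we start from the model $(2,18,3,9)$ of~\cite{IT} and divide it by non-Abelian groups. We obtain:
\begin{enumerate}
\item an $\cN=2$ vacuum in which $T$ and $U$ are removed as well, leaving supergravity and the vector multiplet $S$;
\item an $\cN=1$ vacuum containing only supergravity and the chiral multiplet $S$. It has no massless gauge field, no
massless Ramond-Ramond field and no other massless scalar.
\end{enumerate}
In both, all remaining string states obey $\alpha'M^2\geqslant 1/9$ at tree level. The first model realizes the spectrum
of~\cite{DJK} with interacting building blocks. The second is our main result, as no perturbative four-dimensional vacuum
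with unbroken supersymmetry can have fewer massless fields. We also give an independent $\cN=1$ example made of free fields.

Three of the ideas we use have precedents. Non-Abelian subgroups of $SU(2)$ give isolated theories at $c=1$~\cite{Ginsparg}.
Shifts are the usual way to make twisted sectors massive~\cite{DH,ABMP}. Finally, Roiban and Walcher~\cite{RW} observed, in
the context of $G_2$ holonomy, that charge conjugation of a minimal model of odd level has no twisted Ramond ground
state. Our contribution is an anomaly-free group for which these mechanisms together dispose of every sector.

Section~\ref{sec:review} sets up the framework and rewrites the models of~\cite{IT} in terms of \textsc{wzw} models.
Section~\ref{sec:orb} defines the orbifolds and establishes their consistency and supersymmetry. Their spectra are derived in
section~\ref{sec:spectra}, and open questions are collected in section~\ref{sec:concl}. Appendix~\ref{appfree} contains the
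free-field example, and appendix~\ref{apprep} the representation theory used in the text.

\section{Type II models with left-moving supersymmetry}
\label{sec:review}

The material of this section is standard~\cite{Gepner,BDFM,DKV}. We present it in a form that assumes no $\cN=2$ symmetry
on the right.

\subsection{Partition function}

Let $X$ be a compact unitary $\cN=(1,1)$ superconformal theory with $(c,\bar c)=(9,9)$, defined with a single spin structure.
Assume that its left supercurrent is the sum $G^++G^-$ of the supercurrents of an $\cN=2$ algebra. Assume also that the unit
spectral flow operator of this algebra, of dimension $3/2$ and R-charge $3$, is a holomorphic field of $X$.

We add the two transverse superfields of the light-cone gauge, with fermions $\psi^\mu$ and $\bar\psi^\mu$, and call
$\mathcal H_0$ and $\mathcal H_1$ the antiperiodic and periodic Hilbert spaces. The total left R-charge $J_0$ is an integer in both,
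by locality with respect to the spectral flow operator. The trace
\begin{equation}
\varphi(\tau,z)=\frac{1}{2\tau_2}\sum_{a,b=0}^1 \mathrm{Tr}_{\mathcal H_a}\,(-)^{bF}e^{2i\pi zJ_0}\,q^{L_0-1/2}\,\bar q^{\bar L_0-1/2}
\end{equation}
transforms as a Jacobi form of weight zero and index two. The type II partition function is
\begin{equation}
\label{part}
Z=\frac12\sum_{\gamma,\delta=0}^1(-)^{\gamma+\delta+\gamma\delta}\;
e^{i\pi(\gamma^2\tau+\gamma\delta)}\,\varphi\Big(\tau,\frac{\gamma\tau+\delta}{2}\Big)\,.
\end{equation}
The modular group permutes the four terms, so $Z$ is invariant. The sum over $\delta$ is the GSO projection onto odd $J_0$, and
$\gamma=1$ implements half a unit of left spectral flow. The right-movers are in the Ramond sector when $a=1$, and the
left-movers when $a+\gamma$ is odd. The resulting vacuum has at least four supercharges~\cite{BDFM}.

\subsection{Massless spectrum}
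\label{sec:rule}

Physical states satisfy $\alpha'M^2/4=L_0-1/2=\bar L_0-1/2$. Suppose that the left-moving algebra contains commuting $\cN=1$
factors that add up to the full supercurrent. In the left Ramond sector one has
\begin{equation}
\label{sumrule}
L_0-\frac12=\sum_i\Big(L_0^{(i)}-\frac{c_i}{24}\Big)\,,
\end{equation}
and each term is non-negative, being the square of a supercurrent zero mode. A gap in any one factor is therefore a mass gap.

A left \textsc{ns} state with odd $J_0$ flows by half a unit to a Ramond state whose dimension is lower by
$(|J_0|-1)/2\geqslant0$. Hence any bound derived from~(\ref{sumrule}) also holds in the \textsc{ns} sector. The same flow pairs
the massless states of the two sectors. It is thus enough to list the massless states whose left part is an \textsc{ns} chiral
or antichiral primary with $|J_0|=1$.

\subsection{Asymmetric Gepner models}
\label{sec:gepner}

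We denote by $M_k$ the $\cN=2$ minimal model with $c=3-6/k$, and by $S_k$ the $\cN=(1,1)$ $SU(2)$ \textsc{wzw} model with
$c=9/2-6/k$, both with diagonal invariants. The latter consists of a bosonic model at level $k-2$ and of free adjoint fermions
$\psi^A$, $\bar\psi^A$. Its total currents $I^A$ and $\bar I^A$ have level $k$, and we write $m=2I^3_0$, $\bar m=2\bar I^3_0$.

The left-moving algebra of $S_k$ contains the free superfield $(\psi^3,I^3)$ and, commuting with it, the $\cN=2$ algebra of
$M_k$~\cite{KS}. The character substitution of~\cite{IT} amounts to replacing a minimal model and a circle by $S_k$. The factor
$M_2$ is trivial, so the model $(2,18,3,9)$ is based on
\begin{equation}
X_0=M_{18}\otimes S_3\otimes S_9\,,\qquad c=\bar c=\frac83+\frac52+\frac{23}{6}=9\,.
\end{equation}
On the left, the algebras of $M_{18}$, $M_3$ and $M_9$ add up to an $\cN=2$ algebra with $c=6$, whose R-current we call $J_{K3}$.
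The two free superfields form a $c=3$ algebra, with complex fermion $\Psi\propto\psi^3_{(3)}+i\psi^3_{(9)}$ and R-current $J_T$.

The vacuum of~\cite{IT} is given by~(\ref{part}) with $X=X_0/\zi_{18}$, the group being generated by
$g=\exp(2i\pi J_{K3,0})$. The moduli $T$ and $U$ are the states $\Psi\bar\psi^3_{(3)}$ and
$\Psi\bar\psi^3_{(9)}$.\footnote{At this point of moduli space all the states $\psi^\mu\bar\psi^A$ are massless. The right-moving
$SU(2)^2$ is thus a gauge symmetry, contrary to a remark in~\cite{IT}, and $T$, $U$ parametrize its Coulomb branch.}

\section{Non-Abelian orbifolds}
\label{sec:orb}

\subsection{The idea}

To remove $T$ and $U$ we need a group that leaves none of the $\bar\psi^A$ invariant. We combine it with left-moving
transformations that make the twisted sectors massive.

We describe $S_k$ by a unit quaternion $x_k$, with left and right multiplication acting on left- and right-movers respectively.
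We describe $M_{18}$ by a Landau-Ginzburg superfield $\Phi$ with superpotential $\Phi^{18}$~\cite{VW}. Consider, for $k=3$ and $k=9$
simultaneously, the transformations
\begin{equation}
\label{gens}
\begin{array}{lll}
g:\quad & \Phi\mapsto e^{2i\pi/18}\,\Phi\,,\qquad & x_k\mapsto e^{2\pi\qi/k}\,x_k\,,\\[2pt]
r: & \Phi\mapsto\Phi\,, & x_k\mapsto x_k\,\qi\,,\\[2pt]
s: & \Phi\mapsto\Phi\,, & x_k\mapsto \qi\,x_k\,\qj\,,\\[2pt]
w: & \Phi\mapsto\bar\Phi\,, & x_k\mapsto \qj\,x_k\,\qi\,.
\end{array}
\end{equation}
They all preserve the $\cN=(1,1)$ supercurrents. On the \textsc{ns} sector the first one is the operator $g$ of
section~\ref{sec:gepner}.

One checks that $r^4=s^2=1$ with $srs=r^{-1}$, and that $g^{18}=w^2=1$ with $wgw=g^{-1}$. The two pairs commute; for instance
$sw$ and $ws$ both send $x_k$ to $\qk x_k\qk$. Writing $D_n$ for the dihedral group of order $2n$, we have
\begin{equation}
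\Gamma_0=\langle g,r,s\rangle=\zi_{18}\times D_4\ \subset\ \Gamma=\langle g,w,r,s\rangle=D_{18}\times D_4\,.
\end{equation}
The $\cN=2$ island is given by~(\ref{part}) with $X=X_0/\Gamma_0$, and the $\cN=1$ island by $X=X_0/\Gamma$.

\subsection{Modular invariance}
\label{sec:anomaly}

For a non-Abelian group, level matching is not sufficient in general. The orbifold exists at all genera if and only if the
't~Hooft anomaly of the group vanishes~\cite{FV,KTTW}; see~\cite{LMT} for recent applications to type II strings. We compute it
factor by factor.

In the Landau-Ginzburg model, left- and right-moving fermions transform in the same representation, so there is no anomaly.

On $S_k$ the group acts through an $SO(4)$ representation $V_k$, namely the quaternions. The bosonic anomaly is the obstruction
to extending the Wess-Zumino term equivariantly~\cite{Witten}. For the unit sphere of $V_k$ this is $k-2$ times the Euler class
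$e(V_k)$. The fermions transform in $\Lambda^2_+V_k$ on the left and in $\Lambda^2_-V_k$ on the right. The difference of these
bundles has $w_1=w_2=0$, so its anomaly is the class $p_1/2$~\cite{FV}. Since $p_1(\Lambda^2_\pm V)=p_1(V)\pm2e(V)$, and
$H^4(BSO(4),\zi)$ has no torsion, this class is $2e(V_k)$. The total anomaly is
\begin{equation}
\label{anom}
\mathcal A=3\,e(V_3)+9\,e(V_9)\ \in\ H^4(\Gamma,\zi)\simeq H^3(\Gamma,U(1))\,.
\end{equation}

We use two facts about the cohomology of finite groups in positive degree~\cite[ch.~III]{Brown}. A class vanishes if its
restrictions to the Sylow subgroups vanish. A class that vanishes on a subgroup of index $n$ is annihilated by $n$. Here
$|\Gamma|=2^5\,3^2$, so there are two cases.
\begin{itemize}
\item The Sylow 3-subgroup is $\langle g^2\rangle=\zi_9$, on which $9e(V_9)=0$. It acts on $V_3$ through $\zi_3$, so that
$3e(V_3)=0$ too.
\item A Sylow 2-subgroup is $P=\langle g^9,w,r,s\rangle$. Since $g^9$ acts trivially on both spheres, $V_3$ and $V_9$ are the same
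oriented representation $V$ of $P$, and $\mathcal A|_P=12\,e(V)$. The subgroup $\langle g^9,w,r^2,s\rangle=\zi_2^4$ has index two in
$P$, and its integral cohomology in positive degree is annihilated by $2$. Therefore $4e(V)=0$ and $\mathcal A|_P=0$.
\end{itemize}
We conclude that $\mathcal A=0$. Both orbifolds are consistent, and they are defined up to discrete torsion.

\subsection{Space-time supersymmetry}
\label{sec:susy}

The $g$-twisted sector contains the image of the vacuum under one unit of spectral flow by $J_{K3}$. This state, $J^+$, has
dimensions $(1,0)$ and charge $2$. It is the only such state in its sector, so it transforms in a character of $\Gamma_0$.

This character takes the values $\pm1$. For $r$ and $s$ this holds because $D_4$ has only real characters. For $g$ it holds because,
in its own twisted sector, $g$ acts as $(-)^F e^{2i\pi(L_0-\bar L_0)}$. The signs of $r$ and $s$ are flipped by the discrete torsion
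between $\zi_{18}$ and $D_4$. The sign of $g$ is flipped by the fermionic discrete torsion, or Arf invariant~\cite{KTTW}, attached to
the character $g\mapsto-1$. All these phases are defined on the abelianization $\zi_2^4$ of $\Gamma$, so they are available for the
full group. We choose them such that $J^+$ is $\Gamma_0$-invariant. The remaining choices play no role in what follows.

\subsubsection*{Eight supercharges}

The theory $X_0/\Gamma_0$ now contains the currents $J^\pm$ and $J^3=J_{K3}/2$. They form $\widehat{\mathfrak{su}(2)}_1$ and extend the
$c=6$ algebra to the small $\cN=4$ algebra. The free $c=3$ algebra is $\Gamma_0$-invariant, since the left multiplications in $g$ and
$s$ commute with $\qi$. This is the structure that gives eight supercharges~\cite{BD}, and the spectral flow operator required
in~(\ref{part}) is $J^+\Psi$.

\subsubsection*{Four supercharges}

Left multiplication by $\qj$ is a Weyl reflection. Hence $w$ changes the sign of both free superfields, and it acts on each of the
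left $M_{18}$, $M_3$ and $M_9$ algebras as the mirror automorphism
\begin{equation}
\label{mirror}
J\mapsto-J\,,\qquad G^\pm\mapsto G^\mp\,.
\end{equation}
In particular $w$ reverses $J^3$, and we need another R-current.

An automorphism of $\mathfrak{su}(2)$ that reverses $J^3$ is a rotation by $\pi$ about some unit vector $\vec n$. In the $\cN=4$
algebra, each such axis defines an $\cN=2$ subalgebra containing the given $\cN=1$ supercurrent. We take as internal R-current
\begin{equation}
J'=2\,\vec n\cdot\vec J+J_T\,.
\end{equation}
Both $J'$ and the $\cN=1$ supercurrent are invariant under $w$, hence so is the $\cN=2$ algebra they generate. Its spectral flow
operator is the product of $\Psi$ with the raising operator about $\vec n$. Each factor is odd under $w$, so the product survives.
Therefore $X_0/\Gamma$ meets the assumptions of section~\ref{sec:review}, and the vacuum is supersymmetric.

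The operators $\exp(2i\pi J^3_0)$ and $\exp(2i\pi\,\vec n\cdot\vec J_0)$ are equal, so the GSO projection is the same as in the previous
model. The action of $w$ on the left-moving superconformal algebra is that of the involution defining the Enriques Calabi-Yau
threefold~\cite{FHSV}.

\section{Massless spectra of the orbifolds}
\label{sec:spectra}

\subsection{General rules}

In $X_0/\Gamma_0$ the two left-moving free superfields are untwisted, and carry momenta $m_3$ and $m_9$. Equation~(\ref{sumrule}) gives
\begin{equation}
\label{mombound}
L_0-\frac12\ \geqslant\ \frac{m_3^2}{12}+\frac{m_9^2}{36}\,.
\end{equation}
For $d\in D_4$, the sector twisted by $g^nd$ is the image of the sector twisted by $d$ under $n$ units of spectral flow by $J_{K3}$.
Neither this flow nor the one in~(\ref{part}) changes $m_3$, $m_9$ or $\bar L_0$. These three numbers can thus be read off from the
sectors of $X_0$ twisted by $D_4$ alone. There are five conjugacy classes, represented by $1$, $r^2$, $r$, $s$ and $sr$.

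Twisting $S_k$ by left multiplication with $e^{\pi\theta\qi}$ is a spectral flow of the current algebra,
\begin{equation}
\label{flow}
m\mapsto m+k\theta\,,\qquad L_0\mapsto L_0+\frac{\theta m}{2}+\frac{k\theta^2}{4}\,,
\end{equation}
and likewise on the right. In the untwisted theory $m$ and $\bar m$ are integers of the same parity, for both spin structures.

\subsection{The $\cN=2$ island}

\subsubsection*{The classes of $s$ and $sr$}

These elements multiply on the left by $\qi$, that is $\theta=1/2$. As both levels are odd, $m_3$ and $m_9$ lie in $\zi+1/2$.
Equation~(\ref{mombound}) gives $L_0-1/2\geqslant1/48+1/144=1/36$.

\subsubsection*{The class of $r$}

This is a right flow with $\theta=1/2$ on both spheres, which changes $\bar L_0$ by
\begin{equation}
\frac{\bar m_3+\bar m_9}{4}+\frac{3+9}{16}=\frac{\bar m_3+\bar m_9+3}{4}\,.
\end{equation}
The spin $L_0-\bar L_0$ lies in $\frac12\zi$ before the flow. It must also do so for any state that survives the orbifold projection.
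Hence $\bar m_3+\bar m_9$ is odd, and so is $m_3+m_9$. The two momenta cannot both vanish, and again $L_0-1/2\geqslant1/36$.

\subsubsection*{The classes of $r^2$ and $1$}

The element $r^2$ is the centre of both $SU(2)$'s. Twisting by it replaces the right spin $j$ of $S_k$ by $\bar\jmath=k/2-1-j$ and
leaves the left-movers unchanged. In both sectors the right-movers are therefore in ordinary integrable representations. If they are
in the Ramond sector, eq.~(\ref{wzwR}) gives $\bar L_0-1/2\geqslant1/12+1/36$.

It remains to study $\mathcal H_0$. The momenta are integers, so by~(\ref{mombound}) we may restrict to $m_3=m_9=0$. This has two
consequences.
\begin{enumerate}
\item The left spins are integers, so that $j_3=0$ and $j_9\in\{0,1,2,3\}$.
\item The R-charges in $M_3$ and $M_9$ are integers, and invariance under $g$ forces the same in $M_{18}$. The primary of $M_{18}$ is
then neutral, with integer spin $j$ and dimension $j(j+1)/18$.
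\end{enumerate}
Let $N/2$ be the total right-moving excitation level, with $N$ a non-negative integer.

In the $r^2$ sector, $\bar\jmath_3=1/2$ and $\bar\jmath_9\in\{1/2,3/2,5/2,7/2\}$, so
\begin{equation}
36\,\bar L_0=2j(j+1)+9+4\bar\jmath_9(\bar\jmath_9+1)+18N\,.
\end{equation}
The value $\bar L_0=1/2$ would require $N=0$, $\bar\jmath_9=1/2$ and $j(j+1)=3$, which is impossible.

In the untwisted sector,
\begin{equation}
18\,\bar L_0=j(j+1)+2j_9(j_9+1)+9N\,.
\end{equation}
The first two terms are even. Hence $\bar L_0=1/2$ requires $N=1$ and $j=j_9=0$, and the right-moving state is $\bar\psi^\mu$ or one of
the six $\bar\psi^A$.

In both sectors $36\bar L_0$ is an integer, so any physical state that is not massless has $\bar L_0-1/2\geqslant1/36$.

\subsubsection*{Surviving states}

Since all spins vanish, the left-moving state lies in the $n$-th spectral flow of the vacuum representations of $M_{18}$, $M_3$ and
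$M_9$. The chiral primaries available there are the identity and one operator per factor, of charge $8/9$, $1/3$ and $7/9$
respectively. No subset of these charges adds up to one. All three factors are therefore in their vacuum, which requires
$n\equiv0\bmod18$. The left-moving state is $\psi^\mu$, $\psi^3_{(3)}$ or $\psi^3_{(9)}$.

These four states are $\Gamma_0$-invariant. On each triplet $\bar\psi^A$, the generators $r$ and $s$ act as $\mathrm{diag}(1,-1,-1)$ and
$\mathrm{diag}(-1,1,-1)$, so no $\bar\psi^A$ survives. The massless bosons are
\begin{equation}
\label{survivors}
\psi^\mu\,\bar\psi^\nu\,,\qquad\psi^3_{(3)}\,\bar\psi^\nu\,,\qquad\psi^3_{(9)}\,\bar\psi^\nu\,.
\end{equation}
They are the graviton, the dilaton, the axion and two vectors. With their superpartners they make up $\cN=2$ supergravity coupled to
the single vector multiplet $S$.

\subsection{The $\cN=1$ island}

The theory $X_0/\Gamma$ is the orbifold of $X_0/\Gamma_0$ by $w$. In the untwisted sector, $w$ projects out the two vectors
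in~(\ref{survivors}).

In the twisted sector, the left $M_3$ and $M_9$ algebras are twisted by the mirror automorphism~(\ref{mirror}). This remains true after
the half-unit flow in~(\ref{part}). Indeed that flow composes the twist with $\exp(i\pi J'_0)$, which acts on these two algebras as
fermion parity. As in~\cite{RW}, a twisted minimal model of odd level has no ground state: eq.~(\ref{twisted}) gives
$L_0-c/24\geqslant1/16k$. Equation~(\ref{sumrule}) then yields
\begin{equation}
L_0-\frac12\ \geqslant\ \frac1{48}+\frac1{144}=\frac1{36}
\end{equation}
throughout the twisted sector, whatever the state of the right-movers.

The only massless bosons are thus $\psi^\mu\bar\psi^\nu$. Their partners under spectral flow have helicities $\pm3/2$ and $\pm1/2$.
\emph{The massless spectrum is exactly that of $\cN=1$ supergravity coupled to the dilaton chiral multiplet.}

Every other physical state of either model was found to have $L_0-1/2\geqslant1/36$, that is
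\begin{equation}
M^2\geqslant\frac{1}{9\alpha'}\,.
\end{equation}

\section{Conclusions and perspectives}
\label{sec:concl}

We have shown that string islands exist with four supercharges. The vacua have an exact worldsheet description, and their string
coupling is a free parameter that can be taken arbitrarily small. Their tree-level moduli space is spanned by the axio-dilaton alone.

The argument used that the two \textsc{wzw} levels are odd, to make the twisted sectors massive, and that their sum is a multiple of
four, to cancel the anomaly. Among the 62 models of~\cite{IT}, only $(2,18,3,9)$ has both properties. Other groups may work for other
models, and appendix~\ref{appfree} shows that a different mechanism can give the same spectrum. We have not attempted a
classification.

Our results concern the perturbative spectrum. With no gauge group there is no gaugino condensation, so a superpotential for $S$
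would have to come from intrinsically stringy effects. We do not know whether one is generated. It is also natural to ask whether the
S-dualities proposed for $\cN=4$ islands~\cite{PT} have counterparts here.

\appendix

\section{An $\cN=1$ island from free fields}
\label{appfree}

\subsection*{The model}

Let $v$ run over the eight non-zero vectors of $\mathbb F_3^2$. The theory contains the following fields.
\begin{itemize}
\item On the left, six real fermions $\chi$, eight fermions $\mu_v$ with $\mu_v^\dagger=\mu_{-v}$, and one complex fermion $\xi$.
\item On the right, two sets $\bar\lambda_v$, $\bar\lambda'_v$ of eight fermions with the same reality condition.
\item The minimal model $M_3$. This is a compact boson with momenta
\begin{equation}
p_L=\frac{2n_1+n_2}{\sqrt3}\,,\qquad p_R=\frac{n_1+2n_2}{\sqrt3}
\end{equation}
and dimensions $p_{L,R}^2/2$. It is a Thirring deformation of a Dirac fermion with left and right fermion numbers $n_1$ and $n_2$.
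\end{itemize}
The central charges are $(9,9)$. There are six left currents: four bilinears $j_v=\mu_v\mu_{-v}=-j_{-v}$, the current of $\xi$, and that of
the boson. The left supercurrent pairs them with the six $\chi$'s.

The right supercurrent is the sum of three terms. The first is a Hermitian combination of the two vertex operators with
$(n_1,n_2)=\pm(-1,2)$. The second is the cubic $\mathfrak{su}(3)$ supercurrent, which in the clock-and-shift basis is proportional to
\begin{equation}
\label{cubic}
\sum_{u+v+v'=0}\epsilon(u,v)\,\bar\lambda_u\bar\lambda_v\bar\lambda_{v'}\,,
\end{equation}
where $\epsilon(u,v)\in\{0,\pm1\}$ is $\det(u,v)$ modulo 3. The third is the same expression in $\bar\lambda'$.

We divide by $\Gamma'=\zi_3^2\rtimes\zi_2^2$. The first factor consists of vectors $t\in\mathbb F_3^2$. The non-trivial elements of the second are
$\sigma_1=\mathrm{diag}(-1,1)$, $\sigma_2=\mathrm{diag}(1,-1)$ and $\sigma_3=-1$. With $\omega=e^{2i\pi/3}$, they act by
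\begin{equation}
t:\ \mu_v\mapsto\omega^{t\cdot v}\mu_v\,,\qquad\sigma:\ \mu_v\mapsto(\det\sigma)\,\mu_{\sigma v}\,,
\end{equation}
and identically on $\bar\lambda$ and $\bar\lambda'$. This eight-dimensional representation, which we call $R$, preserves~(\ref{cubic}).

Let $\alpha(\sigma)$ and $\beta(\sigma)$ be the two diagonal entries of $\sigma$. The real components of $\xi$ transform as $\alpha+\beta$. Those of the
Thirring fermion transform as $1+\alpha\beta$ on the left and $\alpha+\beta$ on the right. On $M_3$, therefore, $\sigma_3$ acts as $(-)^{n_2}$ and
$\sigma_1$ as charge conjugation, and we take the $M_3$ supercurrent to be the $\sigma_1$-even combination.

The six currents transform as $2(\alpha+\beta+\alpha\beta)$, and we let the $\chi$'s do the same. Pairing equal characters gives three complex
superfields with an invariant $\cN=2$ algebra. The product of their three fermions is the spectral flow operator, and it is invariant.
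The construction of section~\ref{sec:review} thus applies, provided that $\Gamma'$ is anomaly-free.

\subsection*{Modular invariance}

The Thirring interaction is $\Gamma'$-invariant, so the anomaly can be computed at the free-fermion point. The difference between the
left and right representations is
\begin{equation}
\rho_L-\rho_R=(1+2\alpha+2\beta+3\alpha\beta)-R\,.
\end{equation}
Both terms have traces $(8,-2,-2,0)$ on $(1,\sigma_1,\sigma_2,\sigma_3)$, so the difference vanishes on the Sylow 2-subgroup. It follows that
$w_1$, $w_2$ and the 2-primary part of $p_1/2$ vanish.

On $\zi_3^2$ the first term is trivial. If $y_1,y_2$ generate $H^2(\zi_3^2,\zi)$, then
\begin{equation}
p_1(R)=y_1^2+y_2^2+(y_1+y_2)^2+(y_1-y_2)^2=3(y_1^2+y_2^2)=0\,.
\end{equation}
The orbifold is therefore consistent.

\subsection*{Massless spectrum}

By~(\ref{sumrule}), a massless state must be neutral under every left current that is invariant under the twist. We go through the
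conjugacy classes.
\begin{enumerate}
\item Twist by $t$, including $t=0$. In $\mathcal H_1$ the charge of $\xi$ lies in $\zi+1/2$. In $\mathcal H_0$ with $t\neq0$, some $j_v$ has
charge $\pm1/3$ modulo one. Only the untwisted $\mathcal H_0$ remains.
\item Twist by $\sigma_2t$. Up to conjugation $t=(t_1,0)$. The twist exchanges $\mu_{(1,1)}$ and $\mu_{(1,-1)}$, with eigenvalues
$\pm\omega^{t_1}$. For both spin structures, the invariant current $j_{(1,1)}+j_{(1,-1)}$ has charge $1/2\pm2t_1/3$ modulo one, which is
never zero. The elements $\sigma_1t$ are treated in the same way.
\item Twist by $\sigma_3t$, which is conjugate to $\sigma_3$. It flips $\xi$, whose charge can then vanish only in $\mathcal H_1$. There
$n_1\in\zi+1/2$ and $n_2\in\zi$, so $p_L=0$ gives $p_R^2/2=3n_1^2/2\geqslant3/8$. Eight of the sixteen fermions $\bar\lambda$, $\bar\lambda'$ are
periodic, as are the two $\bar\psi^\mu$. Hence $\bar L_0\geqslant3/8+10/16=1$, and the sector is massive.
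\end{enumerate}
In the untwisted $\mathcal H_0$, the condition $p_L=0$ gives $p_R\in\sqrt3\,\zi$, so $M_3$ supplies no right-moving state of dimension
$1/2$. The candidates are $\psi^\mu$ or $\chi$ on the left, with $\bar\psi^\nu$, $\bar\lambda$ or $\bar\lambda'$ on the right. The subgroup $\zi_3^2$
removes those containing $\bar\lambda$ or $\bar\lambda'$, and $\zi_2^2$ removes $\chi\bar\psi^\nu$. Only $\psi^\mu\bar\psi^\nu$ is left, so this
vacuum is an $\cN=1$ island as well.

\section{Minimal model and WZW representations}
\label{apprep}

The \textsc{ns} primaries of $M_k$ are labelled by a spin $j$, with $0\leqslant2j\leqslant k-2$, and by an integer $m\equiv2j\bmod2$ with
$|m|\leqslant2j$. Their dimension and R-charge are
\begin{equation}
\Delta=\frac{j(j+1)}{k}-\frac{m^2}{4k}\,,\qquad Q=\frac mk\,.
\end{equation}
Chiral primaries have $m=2j$. Spectral flow preserves $j$ up to the identification $j\sim k/2-1-j$. The chiral primaries in the orbit
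of the vacuum representation thus have charge $0$ or $1-2/k$.

The unitary representations twisted by~(\ref{mirror}) have lowest dimensions~\cite{BFK,RW}
\begin{equation}
\label{twisted}
\Delta=\frac{c}{24}+\frac{(k-2\ell)^2}{16k}\,,\qquad\ell=1,\ldots,k-1\,.
\end{equation}

In $S_k$ the spins also obey $0\leqslant2j\leqslant k-2$. The lowest dimensions in the two sectors are
\begin{equation}
\label{wzwR}
\Delta_{\textsc{ns}}=\frac{j(j+1)}{k}\,,\qquad
\Delta_{\textsc{r}}=\frac{j(j+1)}{k}+\frac{3}{16}=\frac{c}{24}+\frac{(2j+1)^2}{4k}\,.
\end{equation}
One has $m\equiv2j\bmod2$ in the \textsc{ns} sector and $m\equiv2j+1\bmod2$ in the Ramond sector. The R-current of $M_k\subset S_k$ is
$\frac2kI^3-\psi^+\psi^-$. It commutes with $I^3$, and in the \textsc{ns} sector its charge is $m/k$ modulo one.

\begin{thebibliography}{99}
\bibitem{DH} A.~Dabholkar and J.~A.~Harvey, \emph{String islands}, JHEP 02 (1999) 006, hep-th/9809122.
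\bibitem{BPT} Z.~K.~Baykara, H.~Parra De Freitas and H.-C.~Tarazi, \emph{String islands, discrete theta angles and classification}, arXiv:2502.19468.
\bibitem{AAFNZ} G.~Aldazabal, E.~Andr\'es, A.~Font, K.~Narain and I.~G.~Zadeh, \emph{Asymmetric orbifolds, rank reduction and heterotic islands}, JHEP 08 (2025) 083, arXiv:2501.17228.
\bibitem{AAFMNZ} G.~Aldazabal, E.~Andr\'es, A.~Font, E.~I.~Marieni, K.~Narain and I.~G.~Zadeh, \emph{Asymmetric orbifolds and 4-dimensional $\cN=4$ string islands}, arXiv:2611.25020.
\bibitem{PT} H.~Parra De Freitas and H.-C.~Tarazi, \emph{4D $\cN=4$ string islands and S-duality}, arXiv:2611.37764.
\bibitem{DJK} Y.~Dolivet, B.~Julia and C.~Kounnas, \emph{Magic $N=2$ supergravities from hyper-free superstrings}, arXiv:0712.2867.
\bibitem{ABMP} P.~Anastasopoulos, M.~Bianchi, J.~F.~Morales and G.~Pradisi, \emph{(Unoriented) T-folds with few T's}, arXiv:0901.0113.
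\bibitem{flux} M.~Rajaguru, A.~Sengupta and T.~Wrase, arXiv:2407.16756; K.~Becker et al., arXiv:2407.16758; S.~Chen, D.~van de Heisteeg and C.~Vafa, arXiv:2503.16599.
\bibitem{IT} D.~Isra\"el and V.~Thi\'ery, \emph{Asymmetric Gepner models in type II}, JHEP 02 (2014) 011, arXiv:1310.4116.
\bibitem{HIS} C.~Hull, D.~Isra\"el and A.~Sarti, \emph{Non-geometric Calabi-Yau backgrounds and K3 automorphisms}, arXiv:1710.00853.
\bibitem{Israel} D.~Isra\"el, \emph{Nongeometric Calabi-Yau compactifications and fractional mirror symmetry}, arXiv:1503.01552.
\bibitem{BFP} R.~Blumenhagen, M.~Fuchs and E.~Plauschinn, \emph{Partial SUSY breaking for asymmetric Gepner models and non-geometric flux vacua}, arXiv:1608.00595; \emph{The asymmetric CFT landscape in $D=4,6,8$ with extended supersymmetry}, arXiv:1611.04617.
\bibitem{BHTV} Z.~K.~Baykara, Y.~Hamada, H.-C.~Tarazi and C.~Vafa, \emph{On the string landscape without hypermultiplets}, JHEP 04 (2024) 121, arXiv:2309.15152.
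\bibitem{Ginsparg} P.~Ginsparg, \emph{Curiosities at $c=1$}, Nucl.\ Phys.\ B295 (1988) 153.
\bibitem{RW} R.~Roiban and J.~Walcher, \emph{Rational conformal field theories with $G_2$ holonomy}, hep-th/0110302.
\bibitem{Gepner} D.~Gepner, \emph{Space-time supersymmetry in compactified string theory and superconformal models}, Nucl.\ Phys.\ B296 (1988) 757.
\bibitem{BDFM} T.~Banks, L.~Dixon, D.~Friedan and E.~Martinec, Nucl.\ Phys.\ B299 (1988) 613.
\bibitem{DKV} L.~Dixon, V.~Kaplunovsky and C.~Vafa, \emph{On four-dimensional gauge theories from type II superstrings}, Nucl.\ Phys.\ B294 (1987) 43.
\bibitem{KS} Y.~Kazama and H.~Suzuki, Nucl.\ Phys.\ B321 (1989) 232.
\bibitem{VW} C.~Vafa and N.~Warner, \emph{Catastrophes and the classification of conformal theories}, Phys.\ Lett.\ B218 (1989) 51.
\bibitem{FV} D.~Freed and C.~Vafa, \emph{Global anomalies on orbifolds}, Commun.\ Math.\ Phys.\ 110 (1987) 349.
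\bibitem{KTTW} A.~Kapustin, R.~Thorngren, A.~Turzillo and Z.~Wang, \emph{Fermionic symmetry protected topological phases and cobordisms}, arXiv:1406.7329.
\bibitem{LMT} V.~Larotonda, M.~Montero and M.~Tartaglia, \emph{Asymmetric orbifolds with vanishing one-loop vacuum energy}, arXiv:2602.07113.
\bibitem{Witten} E.~Witten, \emph{On holomorphic factorization of WZW and coset models}, Commun.\ Math.\ Phys.\ 144 (1992) 189.
\bibitem{Brown} K.~S.~Brown, \emph{Cohomology of groups}, Springer (1982).
\bibitem{BD} T.~Banks and L.~Dixon, \emph{Constraints on string vacua with space-time supersymmetry}, Nucl.\ Phys.\ B307 (1988) 93.
\bibitem{FHSV} S.~Ferrara, J.~A.~Harvey, A.~Strominger and C.~Vafa, \emph{Second-quantized mirror symmetry}, hep-th/9505162.
\bibitem{BFK} W.~Boucher, D.~Friedan and A.~Kent, Phys.\ Lett.\ B172 (1986) 316.
\end{thebibliography}

\end{document}
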